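\documentclass[11pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\HD}{\mathsf{HD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{From Weak $\epsilon$-Nets to a Sharp Threshold\\ for the Tight $(p,q)$-Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hadwiger-Debrunner number $\HD_d(p,q)$ is the least number of points that suffices to pierce every family of compact convex sets in $\R^d$ in which any $p$ members include $q$ with a common point. It is at least $p-q+1$, and the problem of finding the range of $q$ in which equality holds goes back to 1957. Keller recently located the threshold $Q_d(p)$ of this range up to a factor of $\log^2 p$, in terms of the worst-case size $f_d(r)$ of a weak $\frac1r$-net.

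In this paper we determine the threshold asymptotically in terms of $f_d$. For every $d\ge3$,
\[
Q_d(p)=(1+o(1))\,\sup_{r\ge1}\frac{\min\{f_d(r),p\}}{r},
\]
and in the plane the same formula holds up to a constant factor. This follows from an estimate for $\HD_d(p,q)-(p-q+1)$, valid for all $q\ge C\log p$, in which the lower and the upper bound differ only by the replacement of $q$ with $(1-\eta)q$. We also obtain $\HD_d(p,q)=\Theta(p-q+1+f_d(p/q))$ throughout this range, removing a logarithmic loss in a bound of Keller, Smorodinsky and Tardos.

The proof uses convexity only through two Helly-type properties and the existence of weak nets. As a result, it shows that $p-q+1$ points suffice for good covers and for convex lattice sets once $q\ge Cp^{1-c}$, and for convex sets of bounded VC-dimension once $q\ge C\log p$.
\end{abstract}

\section{Introduction}

\subsection{(p,q)-theorems and the Hadwiger-Debrunner numbers}

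A family $\F$ of at least $p$ non-empty sets has the \emph{$(p,q)$-property} if every $p$ of its members include $q$ with a common point. The \emph{piercing number} $\tau(\F)$ is the least size of a set that meets all members of $\F$, and the \emph{packing number} $\nu(\F)$ is the largest number of pairwise disjoint members. All families in this paper are finite and may contain repeated members, and all logarithms are natural.\footnote{For compact convex sets, a standard compactness argument extends the bounds on $\tau$ to infinite families. Repetitions can be removed by slightly enlarging the sets, without changing which subfamilies intersect.}

By Helly's theorem, compact convex sets in $\R^d$ with the $(d+1,d+1)$-property have a common point. Hadwiger and Debrunner~\cite{HD57} conjectured that for all $p\ge q\ge d+1$, the $(p,q)$-property forces a bounded piercing number, and Alon and Kleitman~\cite{AK} proved the conjecture in 1992. The best possible bound is the \emph{Hadwiger-Debrunner number} $\HD_d(p,q)$. A family made of $q$ copies of one point and $p-q$ further points shows that $\HD_d(p,q)\ge p-q+1$. When $q$ is close to $p$, this example is extremal.

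\begin{theorem}[Hadwiger-Debrunner~\cite{HD57}]\label{Thm:HD}
If $p\ge q\ge d+1$ and $q>\frac{d-1}{d}p+1$, then $\HD_d(p,q)=p-q+1$.
\end{theorem}

We refer to a statement that guarantees piercing by $p-q+1$ points as a \emph{tight $(p,q)$-theorem}. Some restriction on $q$ is necessary: for instance, Lee~\cite{Lee26} recently showed that $\HD_2(4,3)=4$.

\subsection{Weak $\epsilon$-nets and their relation to (p,q)-theorems}

A \emph{weak $\frac1r$-net} for a finite multiset $P\subset\R^d$ is a set that meets every convex set containing at least $|P|/r$ points of $P$. For $r\ge1$, let $f_d(r)$ be the least number such that every $P$ has a weak $\frac1r$-net of at most that size. (Restricting $P$ to be a set gives the same function; see~\cite{Kel26}.) Alon et al.~\cite{ABFK} proved that $f_d(r)$ is bounded by a polynomial in $r$. Rubin~\cite{Rub22,Rub26} showed that $f_d(r)=O(r^{\rho_d+\sigma})$ for every $\sigma>0$, where $\rho_2=3/2$, $\rho_3=2.558$, and $\rho_d<d-\frac12$ for $d\ge4$. From below, Bukh, Matou\v{s}ek and Nivasch~\cite{BMN11} proved that
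\begin{equation}\label{Eq:BMN}
f_d(r)=\Omega(r\log^{d-1}r).
\end{equation}
Very recently, Bhore, Browne and Zheng~\cite{BBZ26} proved that $f_d(r)=\Omega(r^{3/2})$ for all $d\ge3$, with an exponent that improves to $\sqrt{d/2}+O(1)$ in high dimensions.

Weak nets enter the $(p,q)$-problem from both sides. They are a main ingredient of the Alon-Kleitman proof, and an averaging argument shows that $\HD_d(p,q)\ge f_d(p/q)$. Keller, Smorodinsky and Tardos~\cite{KST18} proved that for $q\ge\log p$,
\begin{equation}\label{Eq:KST}
\HD_d(p,q)\le p-q+f_d\Big(O\Big(\frac pq\log\frac{2p}{q}\Big)\Big),
\end{equation}
and pointed out that the logarithm is what separates this from the lower bounds.

\subsection{The range in which $p-q+1$ points suffice}

For $p\ge d+1$, let $Q_d(p)$ be the least $q_0\ge d+1$ such that $\HD_d(p,q)=p-q+1$ for all $q_0\le q\le p$. For almost seventy years, Theorem~\ref{Thm:HD} gave the best upper bound on $Q_d(p)$. The closest approach was the bound $\HD_d(p,q)\le p-q+2$ of~\cite{KST18}, for $q\ge p^{1-1/d+\sigma}$ and large $p$. Wider tight ranges were known for families with Helly number 2. Wegner~\cite{Weg65} and Dol'nikov~\cite{Dol72} treated axis-parallel rectangles, and Keller and Smorodinsky~\cite{KS20} developed a general bootstrapping method for such families, on which the present paper builds.

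The first improvement of Theorem~\ref{Thm:HD} in this direction was obtained very recently by Keller~\cite{Kel26}. Put $u(p)=\inf\{1/r: f_d(r)\le p\}$.

\begin{theorem}[Keller~\cite{Kel26}]\label{Thm:Keller}
For every $d\ge2$ and all sufficiently large $p$,
\[
p\,u(p)\le Q_d(p)\le C_d\,p\,u(p)\log^2p .
\]
In particular, $\HD_d(p,q)=p-q+1$ whenever $q\ge p^{1-1/\rho_d+\sigma}$ and $p\ge p_0(d,\sigma)$.
\end{theorem}

Thus the growth exponents of $Q_d$ and $f_d$ determine each other. Keller asks how far the tight range extends, and names $q\ge C\log p$ as a natural candidate in the plane. At that scale the gap in Theorem~\ref{Thm:Keller} is larger than the threshold itself: even a bound of $f_2(r)=O(r\log r)$ would yield only $Q_2(p)=O(\log^3p)$.

\subsection{Our results}

\noindent\textbf{From weak $\epsilon$-nets to the Hadwiger-Debrunner numbers}

\medskip\noindent For a non-decreasing function $\varphi:[1,\infty)\to[1,\infty)$ and $x>0$, define
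\[
E_\varphi(p,x)=\sup\big(\{0\}\cup\{\varphi(r)-xr:\ 1\le r\le p/x\}\big),
\]
and write $E_d$ for $E_{f_d}$. This quantity measures what can be gained over the trivial example by replacing some of its isolated points with a hard instance for weak nets. Our main result says that no construction does substantially better.

\begin{theorem}\label{Thm:Main}
For every $d\ge2$ and $0<\eta\le\frac12$ there is $C=C(d,\eta)$ such that for all $p\ge q\ge d+1$ with $q\ge C\log p$,
\[
E_d(p,q)\ \le\ \HD_d(p,q)-(p-q+1)\ \le\ E_d\big(p,(1-\eta)q\big).
\]
The left inequality holds for all $p\ge q\ge d+1$.
\end{theorem}

The function $E_d(p,x)$ is positive for $x<W_d(p)$ and vanishes for $x>W_d(p)$, where
\[
W_d(p)=\sup_{r\ge1}\frac{\min\{f_d(r),p\}}{r}.
\]
This identifies the threshold of the tight range.

\begin{theorem}\label{Thm:Threshold}
For every $d\ge2$ and $0<\eta\le1$ there is $C=C(d,\eta)$ such that for all $p\ge d+1$,
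\[
W_d(p)\le Q_d(p)\le\max\{(1+\eta)W_d(p),\,C\log p\}+1 .
\]
Consequently, $Q_d(p)=(1+o(1))W_d(p)$ for every $d\ge3$, and $Q_2(p)=\Theta(W_2(p))$. In particular, $Q_2(p)=O(\log p)$ if and only if $f_2(r)=O(r\log r)$.
\end{theorem}

\begin{remark}
The replication lemma of~\cite{Kel26} gives $p\,u(p)\le W_d(p)\le2p\,u(p)$. So Theorem~\ref{Thm:Threshold} removes the factor $\log^2p$ from Theorem~\ref{Thm:Keller}, and for $d\ge3$ it also determines the leading constant. For example, if $f_d(r)\sim ar^s$ with $s>1$, then $Q_d(p)\sim a^{1/s}p^{1-1/s}$. We do not determine $f_d$ itself, and we do not lower the explicit exponents $1-1/\rho_d$; by Theorem~\ref{Thm:Keller}, that would require better weak nets.
\end{remark}

Theorem~\ref{Thm:Main} also closes the gap between~\eqref{Eq:KST} and the lower bounds.

\begin{theorem}\label{Thm:Order}
For every $d\ge2$ there is $C_d$ such that for all $p\ge q\ge d+1$ with $q\ge C_d\log p$,
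\[
\HD_d(p,q)=\Theta_d\big(p-q+1+f_d(p/q)\big).
\]
\end{theorem}

\medskip\noindent\textbf{From convex sets to tame families}

\medskip\noindent We deduce the upper bounds from a theorem on abstract set systems. Let $\F$ be a family of non-empty subsets of a set $X$. A \emph{cell} of $\F$ is either $X$ or a non-empty intersection of members of $\F$. For an integer $d\ge1$, we call $\F$ \emph{$d$-tame} if it has the following two properties.
\begin{itemize}
\item[(T1)] Every subfamily with no common point contains at most $d+1$ members with no common point.
\item[(T2)] Let $K$ be a cell, let $s>d$, and let $A_1,\ldots,A_s$ be drawn independently from a probability distribution on $\F$. If $\Pr[x\in A_1]\le\beta\le1$ for all $x\in K$, then
\[
\Pr[K\cap A_1\cap\cdots\cap A_s\ne\emptyset]\le\binom sd\beta^{s-d}.
\]
\end{itemize}
Property (T1) is Helly's theorem, and (T2) is a form of the fractional Helly theorem. Both pass to subfamilies. The \emph{fractional piercing number} $\tau^*(\G)$ is the least total mass of a finitely supported measure that gives mass at least 1 to every member of $\G$. We say that $\F$ \emph{admits $\varphi$-nets} if $\tau(\G)\le\varphi(\tau^*(\G))$ for all non-empty $\G\subset\F$. Compact convex sets in $\R^d$ are $d$-tame and admit $f_d$-nets (Proposition~\ref{Prop:Convex}).

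\begin{theorem}\label{Thm:General}
For every $d\ge1$, every non-decreasing $\varphi:[1,\infty)\to[1,\infty)$ and every $0<\eta\le\frac12$ there is $C$ with the following property. Let $p\ge q\ge2$ satisfy $q\ge C\log p$, and put $E=E_\varphi(p,(1-\eta)q)$. If $\F$ is $d$-tame, admits $\varphi$-nets and has the $(p,q)$-property, then
\begin{equation}\label{Eq:General}
\tau(\F)\le p-q+1+E .
\end{equation}
Moreover,
\begin{equation}\label{Eq:Stability}
\tau(\F)\le p-q+2+E-\frac\eta2\big(p-q-\nu(\F)\big).
\end{equation}
\end{theorem}

Inequality~\eqref{Eq:Stability} is a stability statement. When $E=0$, a family that needs at least $p-q+1-j$ points contains at least $p-q-2(j+1)/\eta$ pairwise disjoint sets. For convex sets this applies as soon as $q>W_d(p)/(1-\eta)$ and $q\ge C\log p$.

Theorem~\ref{Thm:General} also yields explicit tight ranges. A \emph{good cover} in $\R^d$ is a family of open sets all of whose non-empty intersections are contractible. A \emph{convex lattice set} is a set of the form $A\cap\Z^d$, with $A$ compact and convex. The existence of $(p,q)$-theorems for these two classes is due to Alon et al.~\cite{AKMM} and to B\'ar\'any and Matou\v{s}ek~\cite{BM03}.

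\begin{theorem}\label{Thm:Classes}
Let $\F$ have the $(p,q)$-property, where $p\ge q\ge2$. Then $\tau(\F)\le p-q+1$ in each of the following cases.
\begin{enumerate}
\item $\F$ consists of compact convex sets in $\R^d$, its VC-dimension is at most $v$, and $q\ge C\log p$, where $C=C(d,v)$.
\item $\F$ is a good cover in $\R^d$ or a family of convex lattice sets in $\Z^d$, and $q\ge Cp^{1-c}$, where $C,c>0$ depend only on $d$.
\end{enumerate}
\end{theorem}

Part~(1) covers segments, simplices, ellipsoids, and all compact convex sets of bounded description complexity. For the two classes in Part~(2), we know of no earlier tight $(p,q)$-theorem with $q=o(p)$.

\subsection{Organization of the paper}

Section~\ref{sec:method} describes the method and proves Theorem~\ref{Thm:General}. In Section~\ref{sec:applications} we apply it to convex sets, proving Theorems~\ref{Thm:Main}, \ref{Thm:Threshold} and~\ref{Thm:Order}, and then to the classes of Theorem~\ref{Thm:Classes}. Appendix~\ref{app:doubling} contains an auxiliary estimate on $f_d$, and Appendix~\ref{app:discussion} lists open problems.

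\section{From weak $\epsilon$-nets to tight (p,q)-theorems}\label{sec:method}

This section is devoted to Theorem~\ref{Thm:General}. We recall the method of~\cite{KS20} in Section~\ref{sec:KS}, explain how we change it in Section~\ref{sec:outline}, and prove two lemmas in Section~\ref{sec:lemmas}. The proof itself is in Section~\ref{sec:proof}. Keeping one point for each incidence pattern of $\F$, we may assume throughout the section that the ground set $X$ is finite.

\subsection{The Keller-Smorodinsky method}\label{sec:KS}

The argument of~\cite{KS20} upgrades a weak $(p,q)$-theorem, which has an additive error, to a tight one. If the family contains many pairwise disjoint sets, they are removed. As Wegner and Dol'nikov observed, this lowers $p$ considerably and lowers $q$ only by one. If there is no large pairwise disjoint subfamily, then the `bad' sets produced by the dichotomy of~\cite{KST18} can be pierced two at a time, and the saving pays for the error in the weak theorem. Each removal wastes one point, which is recovered using the assumption that the Helly number is 2.

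We record the elementary facts behind this in the form we need. The \emph{depth} $\omega(\cS)$ of a family $\cS$ is the largest number of members with a common point, and its \emph{deficiency} is $\delta(\cS)=|\cS|-\omega(\cS)$. Both are zero for the empty family.

\begin{observation}\label{Obs}
Let $\cS$ and $\T$ be disjoint subfamilies of a family $\F$ of non-empty sets.
\begin{enumerate}
\item[(a)] $\omega(\cS\cup\T)\le\omega(\cS)+\omega(\T)$, and hence $\delta(\cS\cup\T)\ge\delta(\cS)+\delta(\T)$.
\item[(b)] $\tau(\cS)\le\delta(\cS)+1-\frac12\max\{0,\delta(\cS)-\nu(\F)\}$. In particular, $\tau(\cS)\le\delta(\cS)+1$.
\item[(c)] If $\F$ has the $(p,q)$-property and $\omega(\cS)<q$, then $\delta(\cS)\le p-q$.
\end{enumerate}
\end{observation}

\begin{proof}
Part~(a) is clear. For~(b), use one point for a largest intersecting subfamily. From the remaining $\delta(\cS)$ sets, remove intersecting pairs as long as possible. At most $\nu(\F)$ sets are left, and every pair saves one point. For~(c), note that $|\cS|<p$, and extend $\cS$ to a subfamily $\cS'$ of size $p$. By~(a), $\delta(\cS)\le\delta(\cS')\le p-q$.
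\end{proof}

\subsection{Outline of our method}\label{sec:outline}

We keep the alternative between removing a subfamily and saving on the bad sets, but apply it to subfamilies of bounded depth in place of pairwise disjoint ones. All removed sets are collected into one family $\cS$, of depth $O(\log p)$. Since $\cS$ is pierced as a whole, only one point is wasted in total.

Suppose that nothing more can be removed, and let $\ell=p-q-\delta(\cS)$ be the remaining budget. If $\F\setminus\cS$ has no common point, then $\ell$ must be large. A fractional weak $(p,q)$-theorem splits $\F\setminus\cS$ into $O(\ell)$ bad sets and a family whose fractional piercing number is either bounded or at most roughly $\ell/q$. The bad sets contain no large subfamily of bounded depth, so they can be pierced by a negligible fraction of $\ell$ points. Almost the whole budget is then available for a single weak net, and this is why the constant comes out sharp.

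If $\F\setminus\cS$ does have a common point, then we are done unless $\ell=0$. In that case we choose the points for $\cS$ so that they pierce $\F\setminus\cS$ as well. Saving the last point by such an `absorption' is an idea that appears in~\cite{Kel26}. There it rests on a theorem of Kaiser and Rabinovich~\cite{KR99} for convex sets, and requires $q=\Omega(\log^dp)$. Our version requires only $q=\Omega(\log p)$, and applies to all tame families.

\subsection{The two lemmas}\label{sec:lemmas}

The first lemma is the weak $(p,q)$-theorem. Like the proofs in~\cite{AK,KST18}, it combines double counting with duality. To avoid any loss in the leading constant, we count tuples of size about $\gamma q$ and use only distributions with small atoms.

\begin{lemma}\label{Lem:Weak}
Let $0<\gamma\le\frac1{20}$ and $C_1=10d/\gamma^2$, and let $p\ge q\ge2$ satisfy $q\ge C_1\log p$. Let $\F$ be a $d$-tame family in which every $p$ members include $q$ with a common point (we allow $|\F|<p$). Then there is $\B\subset\F$ such that
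\[
|\B|\le\frac{4p}{\gamma}\qquad\text{and}\qquad\tau^*(\F\setminus\B)\le\frac{p}{(1-4\gamma)q}.
\]
\end{lemma}

\begin{proof}
Put $N=\lceil4p/\gamma\rceil$ and $\beta_0=(1-4\gamma)q/p$. If $|\F|<N$, take $\B=\F$. Otherwise, let $\Delta$ be the set of probability distributions on $\F$ in which every member has probability at most $1/N$. This set is non-empty, compact and convex.

Fix $w\in\Delta$ and let $\beta=\max_{x\in X}\Pr_{A\sim w}[x\in A]$. We claim that $\beta\ge\beta_0$. Put $m=\lceil(1+\gamma)p\rceil$ and $s=\lfloor\gamma q\rfloor$. The assumption on $q$ gives
\[
m\le(1+2\gamma)p\le2p\qquad\text{and}\qquad s-d\ge\frac{4d\log p}{\gamma}.
\]
Draw $A_1,\ldots,A_m$ independently from $w$. The expected number of draws that repeat an earlier draw is at most $\binom m2/N\le\gamma p/2$. By Markov's inequality, with probability at least $\frac12$ there are at most $\gamma p$ such draws. In that event the sample contains $p$ different members of $\F$, so some $q$ of the $A_i$ have a common point, and at least $\binom qs$ of the $s$-subsets of $\{1,\ldots,m\}$ index sets with a common point. Taking expectations and applying (T2) with $K=X$, we get
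\[
\frac12\binom qs\le\binom ms s^d\beta^{s-d}.
\]
Let $a=(q-s)/m$. Then $\binom qs/\binom ms\ge a^s$, and $a\ge1/(2p)$. As $s\le p$ and $p\ge2$, it follows that
\[
\beta^{s-d}\ge a^{s-d}\cdot\frac{a^d}{2s^d}\ge a^{s-d}p^{-4d}.
\]
Hence $\beta\ge e^{-\gamma}a\ge(1-\gamma)\cdot\frac{(1-\gamma)q}{(1+2\gamma)p}\ge\beta_0$, as claimed.

By the minimax theorem, there is a probability measure $\mu$ on $X$ with $\sum_Aw(A)\mu(A)\ge\beta_0$ for all $w\in\Delta$. Let $\B=\{A\in\F:\mu(A)<\beta_0\}$. If $|\B|\ge N$, then the uniform distribution on $\B$ belongs to $\Delta$ and violates this inequality. So $|\B|\le N-1\le4p/\gamma$, and the measure $\mu/\beta_0$ shows that $\tau^*(\F\setminus\B)\le1/\beta_0$.
\end{proof}

The second lemma performs the absorption.

\begin{lemma}\label{Lem:Absorb}
For every $d\ge1$ there is $C_2=C_2(d)$ such that the following holds. Let $\F$ be $d$-tame, let $K_0,\ldots,K_k$ be non-empty intersections of members of $\F$, and let $m\ge C_2\log(k+2)$ be an integer. Let $\G\subset\F$, and suppose that any $m$ or fewer members of $\G$ have a common point in $U=K_0\cup\cdots\cup K_k$. Then there are points $x_i\in K_i$ such that $\{x_0,\ldots,x_k\}$ pierces $\G$.
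\end{lemma}

\begin{proof}
We may assume that $\G\neq\emptyset$. Put $\beta=d/(d+1)$. Since $m^d\beta^{m-d}$ decays exponentially in $m$, we can choose $C_2$ so that the assumption on $m$ implies $m>d$ and $(k+1)m^d\beta^{m-d}<1$.

For every probability distribution $w$ on $\G$, some $x\in U$ satisfies $\Pr_{A\sim w}[x\in A]>\beta$. Otherwise, applying (T2) to each $K_i$ shows that $m$ independent draws from $w$ have a common point in $U$ with probability at most $(k+1)m^d\beta^{m-d}<1$, contrary to the hypothesis. By the minimax theorem, there is a probability measure $\mu$ on $U$ with $\mu(A)>\beta$ for all $A\in\G$.

Write $\mu=\mu_0+\cdots+\mu_k$ with $\mu_i$ supported on $K_i$, and let
\[
\G_i=\{A\in\G:\ \mu_i(A)>\beta\mu_i(K_i)\}.
\]
Summing over $i$ shows that every member of $\G$ belongs to some $\G_i$. Each member of $\G_i$ misses less than a $\frac1{d+1}$-fraction of the mass of $\mu_i$. Thus any $d+1$ or fewer members of $\G_i$ have a common point in $K_i$. Write $K_i=\bigcap\Q_i$ with $\Q_i\subset\F$. By (T1), the family $\Q_i\cup\G_i$ has a common point $x_i$, and these points are as required.
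\end{proof}

\subsection{Proof of Theorem~\ref{Thm:General}}\label{sec:proof}

\begin{proof}
\noindent\textbf{The constants.} Put $\gamma=\eta/20$ and $D=\lceil24/\gamma^2\rceil$, and let $C_1,C_2$ be as in Lemmas~\ref{Lem:Weak} and~\ref{Lem:Absorb}. Choose an integer $M\ge\max\{6D/\gamma,2d\}$ so large that every integer $\ell\ge M/(2d)$ satisfies
\begin{equation}\label{Eq:Large}
\ell\ge3/\gamma,\qquad\ell\ge2\varphi(3/\gamma),\qquad\lfloor\gamma\ell\rfloor\ge C_1\log(2\ell).
\end{equation}
Let $C=\max\{2M/\gamma,2C_1,2C_2\}$. The assumption $q\ge C\log p$ then gives $M\le\gamma q$ and $M\log p\le\gamma q$. In particular, $q\ge d+1$.

Put $k=p-q$. If $k=0$, then $\tau(\F)=1$ by (T1), and both assertions hold. So we assume that $k\ge1$.

\medskip\noindent\textbf{The removed family.} Call $\cS\subset\F$ \emph{shallow} if $\delta(\cS)\le k$ and
\[
\omega(\cS)\le M\log\frac{k+1}{k+1-\delta(\cS)} .
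\]
The empty family is shallow. Fix a shallow family $\cS$ of maximum deficiency, and put
\[
t=\omega(\cS),\qquad\ell=k-\delta(\cS),\qquad\F'=\F\setminus\cS .
\]
Note that $t\le M\log p\le\gamma q$. By Observation~\ref{Obs}(a,c),
\begin{equation}\label{Eq:Rest}
\delta(\T)\le\ell\qquad\text{for every }\T\subset\F'\text{ with }\omega(\T)<q-t .
\end{equation}
For families of bounded depth, the choice of $\cS$ gives more.

\begin{claim}\label{Cl:Shallow}
If $\T\subset\F'$ and $1\le\omega(\T)\le M$, then $\delta(\T)<(\ell+1)\,\omega(\T)/M$.
\end{claim}

\noindent Indeed, suppose that $\T$ violates the claim; then $\delta(\T)>0$. We have $\omega(\cS\cup\T)\le t+M<q$, so $\delta(\cS)+\delta(\T)\le\delta(\cS\cup\T)\le k$ by Observation~\ref{Obs}(a,c). Using $\log\frac1{1-y}\ge y$, we obtain
\begin{align*}
M\log\frac{k+1}{k+1-\delta(\cS\cup\T)}
&\ge M\log\frac{k+1}{\ell+1}+M\log\frac{\ell+1}{\ell+1-\delta(\T)}\\
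&\ge t+\frac{M\delta(\T)}{\ell+1}\ \ge\ t+\omega(\T)\ \ge\ \omega(\cS\cup\T).
\end{align*}
So $\cS\cup\T$ is shallow and has larger deficiency than $\cS$. This contradiction proves the claim.

\medskip\noindent\textbf{Case 1: $\F'$ is empty or has a common point.} If $\ell\ge1$, then Observation~\ref{Obs}(b) gives $\tau(\F)\le(\delta(\cS)+1)+1\le k+1$.

Suppose that $\ell=0$, so that $\delta(\cS)=k\ge1$. Let $\Q\subset\cS$ consist of $t$ sets with a common point. Put $K_0=\bigcap\Q$, and let $K_1,\ldots,K_k$ be the members of $\cS\setminus\Q$. Put $m=q-t-1$; then $m\ge q/2\ge C_2\log(k+2)$.

Consider any $\T\subset\F'$ with $|\T|\le m$. Since $\omega(\cS\cup\T)\le t+m<q$, Observation~\ref{Obs}(c) gives
\[
\omega(\cS\cup\T)\ge|\cS|+|\T|-k=t+|\T| .
\]
No point lies in more than $t$ members of $\cS$. Hence some point lies in all members of $\T$ and in exactly $t$ members of $\cS$. If these $t$ members are those of $\Q$, the point lies in $K_0$, and otherwise it lies in one of $K_1,\ldots,K_k$. So Lemma~\ref{Lem:Absorb} applies to $\G=\F'$, and provides points $x_i\in K_i$ that pierce $\F'$. They also pierce $\cS$, and therefore $\tau(\F)\le k+1$.

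\medskip\noindent\textbf{Case 2: $\F'$ is non-empty and has no common point.} We show that
\begin{equation}\label{Eq:Case2}
\tau(\F')\le\Big(1-\frac\eta2\Big)\ell+E .
\end{equation}
Together with $\tau(\cS)\le k-\ell+1$, this gives~\eqref{Eq:General}.

By (T1), there is $\T\subset\F'$ with $1\le\omega(\T)\le d$ and $\delta(\T)\ge1$. Claim~\ref{Cl:Shallow} yields $\ell+1>M/d$. Thus $\ell\ge M/(2d)$, and~\eqref{Eq:Large} holds. Put
\[
q'=\min\{q-t,\lfloor\gamma\ell\rfloor\},\qquad p'=\ell+q' .
\]
Then $p'\le p$ and $p'\le(1+\gamma)\ell\le2\ell$. We have $q-t\ge q/2\ge C_1\log p$ and $\lfloor\gamma\ell\rfloor\ge C_1\log(2\ell)$, so $q'\ge C_1\log p'$. A subfamily of $\F'$ of size $p'$ and depth less than $q'$ would have deficiency at least $\ell+1$, contradicting~\eqref{Eq:Rest}. Hence Lemma~\ref{Lem:Weak} applies to $\F'$ with parameters $(p',q')$. It gives a partition $\F'=\B\cup\G$ with
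\begin{equation}\label{Eq:Split}
|\B|\le\frac{8\ell}{\gamma},\qquad r:=\tau^*(\G)\le\frac{(1+\gamma)\ell}{(1-4\gamma)q'} .
\end{equation}

To pierce $\B$, repeatedly choose a point that lies in more than $D$ of its unpierced members. This uses at most $|\B|/D\le\gamma\ell/3$ points, and leaves a family $\T$ of depth at most $D\le M$. By Observation~\ref{Obs}(b) and Claim~\ref{Cl:Shallow},
\[
\tau(\T)\le\frac{(\ell+1)D}{M}+1\le\frac{\gamma\ell}{3}+\frac{\gamma\ell}{3}.
\]
Thus $\tau(\B)\le\gamma\ell$.

To pierce $\G$, which we may assume to be non-empty, we use a net. If $q'=\lfloor\gamma\ell\rfloor$, then $q'\ge\gamma\ell/2$, so $r\le3/\gamma$ by~\eqref{Eq:Split}. In this case $\tau(\G)\le\varphi(3/\gamma)\le\ell/2$, and~\eqref{Eq:Case2} follows since $\gamma+\frac12\le1-\frac\eta2$. Otherwise $q'=q-t\ge(1-\gamma)q$, and~\eqref{Eq:Split} gives $r\le\ell/((1-6\gamma)q)$. With $x=(1-\eta)q$, we get
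\[
xr\le\frac{1-20\gamma}{1-6\gamma}\,\ell\le(1-14\gamma)\ell\le p .
\]
So $1\le r\le p/x$, and the definition of $E$ gives $\tau(\G)\le\varphi(r)\le xr+E$. Hence $\tau(\F')\le(1-13\gamma)\ell+E$, which implies~\eqref{Eq:Case2}. This proves~\eqref{Eq:General}.

\medskip\noindent\textbf{Stability.} In both cases we have $\tau(\F')\le(1-\frac\eta2)\ell+E+1$. Adding the bound of Observation~\ref{Obs}(b) for $\cS$, we obtain
\[
\tau(\F)\le k+2+E-\frac\eta2\big(\ell+\max\{0,\delta(\cS)-\nu(\F)\}\big)\le k+2+E-\frac\eta2\big(k-\nu(\F)\big),
\]
which is~\eqref{Eq:Stability}.
\end{proof}

\section{From tame families to geometric families}\label{sec:applications}

\subsection{Convex sets}

We start by checking the hypotheses of Theorem~\ref{Thm:General}. The argument for (T2) is the familiar lexicographic proof of the fractional Helly theorem (see~\cite[Section~8.1]{Mat02}).

\begin{proposition}\label{Prop:Convex}
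Every family of non-empty compact convex sets in $\R^d$ is $d$-tame and admits $f_d$-nets.
\end{proposition}

\begin{proof}
Property (T1) is Helly's theorem. For (T2), suppose that $K\cap A_1\cap\cdots\cap A_s\ne\emptyset$, and let $x$ be the lexicographically smallest point of this set. The set $L$ of points that lexicographically precede $x$ is convex, and $L,K,A_1,\ldots,A_s$ have no common point. By Helly's theorem, some $d+1$ or fewer of these sets have no common point. One of them is $L$, because all the others contain $x$. So there is a set $I$ of $d$ indices such that $x$ is the lexicographically smallest point $x_I$ of $K\cap\bigcap_{i\in I}A_i$.

For a fixed $I$, the point $x_I\in K$, if it exists, depends only on the sets $A_i$ with $i\in I$. It lies in all the other $s-d$ sets with probability at most $\beta^{s-d}$. A union bound over $I$ proves (T2).

Finally, the linear program that defines $\tau^*(\G)$ has a rational optimal solution. Clearing denominators gives a multiset $P$ such that each member of $\G$ contains at least $|P|/\tau^*(\G)$ of its points. A weak net for $P$ shows that $\tau(\G)\le f_d(\tau^*(\G))$.
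\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The upper bound follows from Theorem~\ref{Thm:General} and Proposition~\ref{Prop:Convex}.

For the lower bound we add isolated points to the usual averaging construction. Let $1\le r\le p/q$, and let $P$ be a multiset whose smallest weak $\frac1r$-net has size $f_d(r)$. Let $\G$ consist of the convex hulls of all sub-multisets of $P$ of size at least $|P|/r$, so that $\tau(\G)=f_d(r)$. Put $p'=\lfloor(q-1)r\rfloor+1$, and note that $p'\le qr\le p$. Repeat members of $\G$, if needed, so that $|\G|\ge p'$. Any $p'$ members of $\G$ have at least $p'|P|/r>(q-1)|P|$ incidences with $P$, so some $q$ of them have a common point.

Now add $p-p'$ distinct singletons outside the convex hull of $P$. Any $p$ members of the new family include $p'$ members of $\G$, so it has the $(p,q)$-property. Therefore
\begin{equation}\label{Eq:Lower}
\HD_d(p,q)\ge f_d(r)+p-p'\ge f_d(r)+p-qr .
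\end{equation}
The right side is at least $(p-q+1)+f_d(r)-qr$. Together with $\HD_d(p,q)\ge p-q+1$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Threshold}]
We have $E_d(p,x)>0$ if and only if some $r\ge1$ satisfies $x\le p/r$ and $x<f_d(r)/r$. Hence $E_d(p,x)$ is positive for $x<W_d(p)$ and zero for $x>W_d(p)$. The lower bound in Theorem~\ref{Thm:Main} gives $E_d(p,Q_d(p))=0$, so $Q_d(p)\ge W_d(p)$.

Next, apply Theorem~\ref{Thm:Main} with $\eta/(1+\eta)$ in place of $\eta$, taking $C\ge d+1$. If $q\le p$ exceeds both $(1+\eta)W_d(p)$ and $C\log p$, then $E_d(p,q/(1+\eta))=0$, and so $\HD_d(p,q)=p-q+1$. This gives the upper bound on $Q_d(p)$.

Substituting $r=\sqrt p$ in the definition of $W_d(p)$ and using~\eqref{Eq:BMN}, we find that $W_d(p)=\Omega(\log^{d-1}p)$. So $\log p=o(W_d(p))$ for $d\ge3$, and $\log p=O(W_2(p))$. The two asymptotic statements follow.

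Finally, if $f_2(r)=O(r\log r)$, then $W_2(p)=O(\log p)$, since values $r>p$ contribute less than 1 to the supremum. Conversely, if $W_2(p)=O(\log p)$, then taking $p=\lceil r^2\rceil$ gives $\min\{f_2(r),r^2\}=O(r\log r)$, and hence $f_2(r)=O(r\log r)$.
\end{proof}

\begin{remark}
For $d\ge3$ the error term is polynomially small. Since $f_d$ is bounded by a polynomial, the constants in Section~\ref{sec:proof} can be chosen with $C\le\eta^{-a}$ for some $a=a(d)$. By~\cite{BBZ26}, $W_d(p)=\Omega(p^{1/3})$. Taking $\eta=p^{-1/(4a)}$ gives $Q_d(p)=(1+O(p^{-1/(4a)}))W_d(p)$.
\end{remark}

For Theorem~\ref{Thm:Order} we need one more fact. It follows from the recursion of Matou\v{s}ek and Wagner~\cite{MW04}, and its proof is included in Appendix~\ref{app:doubling}.

\begin{lemma}\label{Lem:Doubling}
For every $d\ge2$ there is $c_d$ such that $f_d(2r)\le c_df_d(r)$ for all $r\ge1$.
\end{lemma}

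\begin{proof}[Proof of Theorem~\ref{Thm:Order}]
Taking $r=p/q$ in~\eqref{Eq:Lower} shows that $\HD_d(p,q)\ge\max\{p-q+1,f_d(p/q)\}$. Theorem~\ref{Thm:Main} with $\eta=\frac12$ and Lemma~\ref{Lem:Doubling} give
\[
\HD_d(p,q)\le p-q+1+f_d(2p/q)\le p-q+1+c_df_d(p/q). \qedhere
\]
\end{proof}

\subsection{Bounded VC-dimension, lattice sets and good covers}

We use three known results, in addition to the $\epsilon$-net theorem. The first is the lattice version of Helly's theorem.

\begin{theorem}[Doignon~\cite{Doi73}]\label{Thm:Doignon}
If finitely many convex sets in $\R^d$ have no common point in $\Z^d$, then some $2^d$ or fewer of them have no common point in $\Z^d$.
\end{theorem}

A simplicial complex is \emph{$d$-Leray} if the rational homology of each of its induced subcomplexes vanishes in all dimensions $\ge d$. By the nerve theorem, the nerve of a good cover in $\R^d$ is $d$-Leray (see~\cite{AKMM}). The second result is Kalai's upper bound theorem, proved for convex sets in~\cite{Kal84} and extended to Leray complexes by algebraic shifting~\cite{Kal02}.

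\begin{theorem}[Kalai]\label{Thm:Kalai}
Let $0\le b\le n$ and $s>d$. A $d$-Leray complex on $n$ vertices in which every face has at most $b+d$ vertices has at most $\sum_{i=0}^d\binom b{s-i}\binom{n-b}i$ faces with $s$ vertices.
\end{theorem}

The third is a special case of the abstract weak net theorem of Alon, Kalai, Matou\v{s}ek and Meshulam. Let $\G^\cap$ denote the family of non-empty intersections of members of $\G$.

\begin{theorem}[\cite{AKMM}]\label{Thm:AKMM}
For every $h\ge1$ there are $c_1,c_2>1$ with the following property. Suppose that for all $\alpha>0$ and $n\geq h+1$, any $n$ members of $\G^\cap$ that have at least $\alpha\binom n{h+1}$ intersecting $(h+1)$-tuples include at least $\alpha n/(h+1)$ sets with a common point. Then $\tau(\G)\le c_1\tau^*(\G)^{c_2}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:Classes}]
\textbf{Part (1).} The family is $d$-tame by Proposition~\ref{Prop:Convex}. By the $\epsilon$-net theorem of Haussler and Welzl~\cite{HW87}, it admits $\varphi$-nets with $\varphi(r)=c_vr\log(2r)$, for a constant $c_v$ that depends only on $v$. If $q\ge2c_v\log(2p)$, then $E_\varphi(p,q/2)=0$. The assertion follows from Theorem~\ref{Thm:General} with $\eta=\frac12$.

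\medskip\noindent\textbf{Part (2).} We first show that both classes are $h$-tame for some $h=h(d)$. For convex lattice sets, take $X=\Z^d$ and $h=2^d-1$. The proof of (T1) and (T2) in Proposition~\ref{Prop:Convex} applies with Theorem~\ref{Thm:Doignon} in place of Helly's theorem.

For good covers, take $h=d$. A minimal subfamily with no common point and $j$ members induces a $(j-2)$-sphere in the nerve. So $j\le d+1$, which is (T1). By continuity, it suffices to prove (T2) for a distribution $w$ with rational values, and we may assume $\beta>0$. Let $n$ be a large common denominator of these values, and take $nw(A)$ copies of $A\cap K$ for each $A\in\F$. The non-empty sets among them form a good cover. Its nerve, with an isolated vertex added for each empty set, is a $d$-Leray complex on $n$ vertices whose faces have at most $b=\lceil\beta n\rceil$ vertices. Apply Theorem~\ref{Thm:Kalai}, divide by $\binom ns$, and let $n\to\infty$. This bounds the probability in (T2) by
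\[
\sum_{i=0}^d\binom si\beta^{s-i}(1-\beta)^i\le\binom sd\beta^{s-d}.
\]
The last inequality is a union bound, as the left side is the probability of at least $s-d$ successes in $s$ independent trials with success probability $\beta$.

Next, let $\G\subset\F$. The family $\G^\cap$ belongs to the same class as $\F$, so it is $h$-tame. Suppose that $n$ of its members have at least $\alpha\binom n{h+1}$ intersecting $(h+1)$-tuples. Then $h+1$ independent uniform draws from them intersect with probability at least $\alpha$, since the set of drawn members can be completed to a uniformly random $(h+1)$-tuple. By (T2) with $s=h+1$, some point lies in at least $\alpha n/(h+1)$ of the $n$ sets. Theorem~\ref{Thm:AKMM} now shows that $\F$ admits $\varphi$-nets with $\varphi(r)=c_1r^{c_2}$.

We have $E_\varphi(p,q/2)=0$ whenever $c_1(2p/q)^{c_2-1}\le q/2$. This holds for $q\ge Cp^{1-1/c_2}$ if $C$ is large enough, and after enlarging $C$, so does the logarithmic condition of Theorem~\ref{Thm:General}. That theorem, with $\eta=\frac12$, completes the proof.
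\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFK} N.~Alon, I.~B\'ar\'any, Z.~F\"uredi, and D.~J. Kleitman. Point selections and weak $\epsilon$-nets for convex hulls. \emph{Combin. Probab. Comput.}, 1:189--200, 1992.

\bibitem{AKMM} N.~Alon, G.~Kalai, J.~Matou\v{s}ek, and R.~Meshulam. Transversal numbers for hypergraphs arising in geometry. \emph{Adv. Appl. Math.}, 29:79--101, 2002.

\bibitem{AK} N.~Alon and D.~J. Kleitman. Piercing convex sets and the Hadwiger-Debrunner $(p,q)$-problem. \emph{Adv. Math.}, 96:103--112, 1992.

\bibitem{BM03} I.~B\'ar\'any and J.~Matou\v{s}ek. A fractional Helly theorem for convex lattice sets. \emph{Adv. Math.}, 174:227--235, 2003.

\bibitem{BBZ26} S.~Bhore, R.~Browne, and D.~W. Zheng. Strong lower bounds for weak epsilon-nets. arXiv:2610.40982, 2026.

\bibitem{BMN11} B.~Bukh, J.~Matou\v{s}ek, and G.~Nivasch. Lower bounds for weak epsilon-nets and stair-convexity. \emph{Israel J. Math.}, 182:199--228, 2011.

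\bibitem{Doi73} J.-P. Doignon. Convexity in cristallographical lattices. \emph{J. Geom.}, 3:71--85, 1973.

\bibitem{Dol72} V.~L. Dol'nikov. A coloring problem. \emph{Sibirsk. Mat. Zh.}, 13, 1972.

\bibitem{HD57} H.~Hadwiger and H.~Debrunner. \"Uber eine Variante zum Hellyschen Satz. \emph{Arch. Math.}, 8:309--313, 1957.

\bibitem{HW87} D.~Haussler and E.~Welzl. $\epsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2:127--151, 1987.

\bibitem{KR99} T.~Kaiser and Y.~Rabinovich. Intersection properties of families of convex $(n,d)$-bodies. \emph{Discrete Comput. Geom.}, 21:275--287, 1999.

\bibitem{Kal84} G.~Kalai. Intersection patterns of convex sets. \emph{Israel J. Math.}, 48:161--174, 1984.

\bibitem{Kal02} G.~Kalai. Algebraic shifting. In \emph{Computational Commutative Algebra and Combinatorics}, Adv. Stud. Pure Math. 33, pages 121--163, 2002.

\bibitem{Kel26} C.~Keller. On exact Hadwiger-Debrunner numbers. arXiv:2611.40068, 2026.

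\bibitem{KS20} C.~Keller and S.~Smorodinsky. From a $(p,2)$-theorem to a tight $(p,q)$-theorem. \emph{Discrete Comput. Geom.}, 63:821--847, 2020.

\bibitem{KS21} C.~Keller and S.~Smorodinsky. A new lower bound on Hadwiger-Debrunner numbers in the plane. \emph{Israel J. Math.}, 244:649--680, 2021.

\bibitem{KST18} C.~Keller, S.~Smorodinsky, and G.~Tardos. Improved bounds on the Hadwiger-Debrunner numbers. \emph{Israel J. Math.}, 225:925--945, 2018.

\bibitem{Lee26} D.~Lee. The planar Hadwiger-Debrunner $(4,3)$ number equals 4. arXiv:2612.11695, 2026.

\bibitem{Mat92} J.~Matou\v{s}ek. Efficient partition trees. \emph{Discrete Comput. Geom.}, 8:315--334, 1992.

\bibitem{Mat02} J.~Matou\v{s}ek. \emph{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem{MW04} J.~Matou\v{s}ek and U.~Wagner. New constructions of weak $\epsilon$-nets. \emph{Discrete Comput. Geom.}, 32:195--206, 2004.

\bibitem{Rub22} N.~Rubin. An improved bound for weak epsilon-nets in the plane. \emph{J. ACM}, 69(5), Article 32, 2022.

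\bibitem{Rub26} N.~Rubin. Stronger bounds for weak epsilon-nets in higher dimensions. \emph{Discrete Comput. Geom.}, 76:2612--2699, 2026.

\bibitem{Weg65} G.~Wegner. \"Uber eine kombinatorisch-geometrische Frage von Hadwiger und Debrunner. \emph{Israel J. Math.}, 3:187--198, 1965.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{Lem:Doubling}}\label{app:doubling}

The argument is one step of the recursion in~\cite{MW04}. It uses the following consequence of Matou\v{s}ek's partition theorem~\cite{Mat92}. For $d\ge2$ and $2\le s<n$, every set of $n$ points in $\R^d$ can be partitioned into classes of size at least $s$ and less than $2s$, so that for every hyperplane, only $O_d((n/s)^{1-1/d})$ classes have points strictly on both of its sides.

\begin{proof}
Let $t=t(d)\ge3$ be a large integer, and let $P$ be a set of $n$ points. We construct a weak $\frac1{2r}$-net for $P$ of size at most $2^t+tf_d(r)$, which proves the lemma with $c_d=2^t+t$. If $n<2t$, then $P$ itself is such a net.

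Otherwise, apply the partition theorem with $s=\lceil n/t\rceil$. We get at most $t$ classes $P_i$, each of size at most $4n/t$, such that every hyperplane has points strictly on both sides in at most $\kappa=O_d(t^{1-1/d})$ classes. We take $t$ large enough that $t\ge8(d+1)\kappa$. Choose a point $y_i$ in each class. The net consists of a centerpoint of each non-empty subset of $\{y_i\}$, together with a smallest weak $\frac1r$-net for each class.

Let $A$ be the convex hull of at least $n/(2r)$ points of $P$. Let $I$ index the classes that meet $A$, and let $z$ be the chosen centerpoint of $\{y_i:i\in I\}$. If $z\in A$, we are done. If not, some hyperplane strictly separates $z$ from $A$. At least $|I|/(d+1)$ of the points $y_i$ with $i\in I$ lie strictly on the side of $z$, and their classes have points on both sides. Hence $|I|\le(d+1)\kappa$, and some class satisfies
\[
|A\cap P_i|\ge\frac{n}{2r(d+1)\kappa}\ge\frac{4n}{tr}\ge\frac{|P_i|}{r}.
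\]
The net chosen for this class pierces $A$.
\end{proof}

\section{Discussion and open problems}\label{app:discussion}

For $q\ge C\log p$, our results reduce both the order of $\HD_d(p,q)$ and the location of the tight range to the weak $\epsilon$-net problem, which remains open. Two smaller questions about $f_d$ would sharpen them further. If $f_2(r)/(r\log r)\to\infty$, then Theorem~\ref{Thm:Threshold} gives $Q_2(p)=(1+o(1))W_2(p)$ in the plane as well. If $f_d((1+o(1))r)=(1+o(1))f_d(r)$ as $r\to\infty$, then Theorem~\ref{Thm:Main} gives $\HD_d(p,q)=(1+o(1))f_d(p/q)$ whenever $\log p=o(q)$ and $p=o(f_d(p/q))$.

\medskip It would also be interesting to know whether the range $q\ge C\log p$ in Theorem~\ref{Thm:Classes}(1) is best possible for segments in the plane. The construction of~\cite{KS21} shows that the threshold for segments tends to infinity with $p$. Our proof uses the logarithmic lower bound on $q$ in both lemmas and in the choice of the shallow family, so it gives no information on smaller values of $q$.

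\end{document}
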